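\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Ti}{\mathbf T_{\to}}
\newcommand{\Tc}{\mathbf T_{\to\wedge}}
\newcommand{\Tm}{\mathbf{TM}_{\to\wedge}}
\newcommand{\Ri}{\mathbf R_{\to}}
\newcommand{\EE}{\textsc{2-ExpTime}}
\newcommand{\HA}{\mathbf F_{\omega^\omega}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\seq}{\mathrel{\triangleright}}

\title{The Power of Ticket Entailment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of ticket entailment, the relevance logic in which hypotheses are ranked and an implication may only be applied to an argument of at least its own rank. Its implicational fragment was shown decidable after fifty years, by well-quasi-order arguments that came with no primitive-recursive bound. We replace the ranks by counters, and prove that this fragment is \EE-complete. We then show that, in the presence of conjunction, ranked hypotheses behave like a fifo channel. As a consequence, the implication--conjunction fragment is undecidable. Adding the restricted mingle axiom makes the channel unreliable and the logic $\HA$-complete.
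\end{abstract}

\section{Introduction}

\emph{Relevance logics} accept an implication only when its antecedent is really used in deriving its consequent. The three classical systems are $\mathbf R$, $\mathbf E$ and $\mathbf T$ of Anderson and Belnap~\cite{AB75}. The weakest of them, $\mathbf T$, is called \emph{ticket entailment}. It ranks hypotheses in the order in which they are assumed, gives a derived formula the highest rank on which it depends, and allows an implication to be applied only to an argument of equal or higher rank. Its implicational fragment $\Ti$ has four axioms, the types of the combinators $\mathsf B$, $\mathsf B'$, $\mathsf I$ and $\mathsf W$.

The three full logics are undecidable~\cite{Urq84}, but several fragments can be decided with \emph{well-quasi-orders}. Kripke treated $\Ri$ and $\mathbf E_\to$ with a form of Dickson's Lemma~\cite{Kri59}. It is now known that $\Ri$ is \EE-complete~\cite{Sch16b} and that $\mathbf R_{\to\wedge}$ is Ackermann-complete~\cite{Urq99}. These results belong to a wider effort to find the true cost of problems decided by well-quasi-orders, in which channel systems serve as yardsticks. Reachability is $\HA$-complete for lossy channel systems~\cite{CS08,SS11}. Haase, Schmitz and Schnoebelen showed it to be $\mathbf F_{\varepsilon_0}$-complete for priority channel systems, and suggested that several problems decided by orderings on trees might be equally hard~\cite{HSS14}.

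Ticket entailment is a prominent case that this effort has not reached. The logic dates from 1960~\cite{And60}. Kripke's argument does not apply to it, because its hypotheses cannot be permuted, and the decidability of $\Ti$ stayed open until the independent solutions of Padovani~\cite{Pad13} and of Bimb\'o and Dunn~\cite{BD13}. The first rests on an abstract form of Kruskal's Tree Theorem. The second examines the proofs found by a search in Kripke's style. To our knowledge, no primitive-recursive upper bound was known for $\Ti$, and the decidability of the implication--conjunction fragment $\Tc$ was open.

In this paper we view the ranked hypotheses as the contents of a buffer, and ask what kind of buffer each logic can operate. Implication alone cannot exploit the order: it suffices to remember the latest hypothesis and to count pending subproofs. This gives a short decidability proof for $\Ti$, with no well-quasi-order in it, and shows that \emph{$\Ti$ is \EE-complete}. Conjunction gives access to the other end of the buffer, which becomes a reliable fifo channel, so that \emph{$\Tc$ is undecidable}, unlike $\mathbf R_{\to\wedge}$. Finally, the restricted mingle axiom lets spurious messages into the channel, and \emph{the resulting logic $\Tm$ is $\HA$-complete}.

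\subsection{Structure of this Paper}

Section~\ref{sec-logic} defines the three logics, with their semantics and their natural deduction rules. This material is essentially known, but we include the proofs since they are short.

Sections~\ref{sec-calc} to~\ref{sec-lower} deal with pure implication. The main step is in Section~\ref{sec-calc}, where we give a calculus for $\Ti$ whose contexts are multisets. Section~\ref{sec-upper} derives the upper bound (Theorem~\ref{thm-upper}) and Section~\ref{sec-lower} the matching lower bound (Theorem~\ref{thm-lower}). Both use branching counter systems, as Schmitz did for $\Ri$~\cite{Sch16b}.

The last two technical sections deal with conjunction. We simulate reliable channels in Section~\ref{sec-chan} (Theorem~\ref{thm-undec}) and relate mingle to lossy channels in Section~\ref{sec-mingle} (Theorem~\ref{thm-mingle}). The only results that these theorems use without proof are Facts~\ref{f-bvass}, \ref{f-cs}, \ref{f-lcs} and~\ref{f-lft}.

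\section{Ticket Entailment}\label{sec-logic}

Formulas are built from atoms with $\to$ and $\wedge$. Implication associates to the right and binds less tightly than conjunction.

\begin{definition}
The logic $\Ti$ has only the connective $\to$. Its rule is modus ponens, and its axiom schemes are
\begin{gather*}
A\to A\;,\tag{I}\\
(A\to B)\to(C\to A)\to C\to B\;,\tag{B}\\
(C\to A)\to(A\to B)\to C\to B\;,\tag{B$'$}\\
(A\to A\to B)\to A\to B\;.\tag{W}
\end{gather*}
The logic $\Tc$ has in addition the rule of adjunction (from $A$ and $B$ infer $A\wedge B$) and the schemes
\begin{gather*}
A\wedge B\to A\;,\qquad A\wedge B\to B\;,\tag{$\wedge$1}\\
(C\to A)\wedge(C\to B)\to C\to A\wedge B\;.\tag{$\wedge$2}
\end{gather*}
The logic $\Tm$ extends $\Tc$ with the \emph{restricted mingle} scheme
\begin{equation*}
(A\to B)\to(A\to B)\to(A\to B)\;.\tag{M}
\end{equation*}
\emph{Provability} is the problem of deciding whether a given formula is a theorem.
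\end{definition}

\subsection{Semantics}

We use Urquhart's semantics~\cite{Urq72}. A \emph{rank} is a natural number and a \emph{support} is a finite set of ranks. We let $\max\emptyset=-1$. A \emph{model} specifies, for each atom $p$, the supports $u$ such that $u\models p$. Then
\begin{align*}
u\models A\wedge B&\iff u\models A\text{ and }u\models B\;,\\
u\models A\to B&\iff u\cup v\models B\text{ for all $v\models A$ with }\max u\le\max v\;.
\end{align*}
A formula is \emph{true} in the model if $\emptyset$ satisfies it. Thus $A_1\to\cdots\to A_k\to C$ is true if, and only if, $u_1\cup\dots\cup u_k\models C$ whenever $u_i\models A_i$ for all $i$ and $\max u_1\le\dots\le\max u_k$.

A model is a \emph{mingle model} if every atom $C$ satisfies
\begin{equation}\label{eq-mingle}
u\models C,\quad v\models C,\quad\max u=\max v\qquad\text{imply}\qquad u\cup v\models C\;.
\end{equation}

\subsection{Derivations}

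Let $S$ be a finite set of formulas closed under subformulas. Fix a map $\tau\colon\N\to S$ that takes each value infinitely often; $\tau(x)$ is the hypothesis of rank $x$. For a support $u=\{x_1<\dots<x_k\}$, we let $\word(u)=\tau(x_1)\cdots\tau(x_k)\in S^*$.

A \emph{derivation} is a tree of judgements $u\vdash C$, \emph{with $C$ in $S$}, built with the following version of the natural deduction rules of~\cite{AB75}:
\begin{gather*}
\frac{}{\{x\}\vdash\tau(x)}\;(\mathrm{var})
\qquad
\frac{u\cup\{y\}\vdash B}{u\vdash\tau(y)\to B}\;({\to}\mathrm I)\ \text{ if }\max u<y
\\[1ex]
\frac{u\vdash A\to B\qquad v\vdash A}{u\cup v\vdash B}\;({\to}\mathrm E)\ \text{ if }\max u\le\max v
\end{gather*}
For $\Tc$ we add the first two of the following rules, and for $\Tm$ all three:
\begin{gather*}
\frac{u\vdash A\qquad u\vdash B}{u\vdash A\wedge B}\;({\wedge}\mathrm I)
\qquad
\frac{u\vdash A_1\wedge A_2}{u\vdash A_i}\;({\wedge}\mathrm E)
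\\[1ex]
\frac{u\vdash C\qquad v\vdash C}{u\cup v\vdash C}\;(\mathrm{mgl})\ \text{ if }\max u=\max v
\end{gather*}
We also write $u\vdash C$ to say that this judgement has a derivation.

\begin{proposition}\label{prop-equiv}
For each of the three logics and each $\varphi\in S$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is a theorem;
\item $\varphi$ is true in all models (for $\Tm$, in all mingle models);
\item $\emptyset\vdash\varphi$.
\end{enumerate}
\end{proposition}

We first prove a lemma. If $u$ is a finite linearly ordered set whose elements are labelled, in increasing order, by formulas $A_1,\dots,A_k$, write $u\Vdash C$ when $A_1\to\cdots\to A_k\to C$ is a theorem. Using (B) $k$ times, we see that
\begin{equation}\label{eq-mon}
\text{if $u\Vdash A$ and $A\to B$ is a theorem, then $u\Vdash B$.}
\end{equation}

\begin{lemma}\label{lem-app}
Let $u,v$ be finite subsets of a labelled linear order, with $\max u\le\max v$ (where $\max\emptyset$ lies below every element). If $u\Vdash A\to B$ and $v\Vdash A$, then $u\cup v\Vdash B$.
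\end{lemma}
\begin{proof}
By induction on $|u|+|v|$. If $v$ is empty then so is $u$, and we use modus ponens. Otherwise let $x=\max v$ have label $X$, and let $v'=v\setminus\{x\}$, so that $v'\Vdash X\to A$.

Suppose first that $x\notin u$. By \eqref{eq-mon}, (B) and (B$'$),
\[
u\Vdash(X\to A)\to X\to B\qquad\text{and}\qquad v'\Vdash(A\to B)\to X\to B\;.
\]
We apply the induction hypothesis to the first statement if $\max u\le\max v'$, and to the second otherwise. In both cases $u\cup v'\Vdash X\to B$, which is the claim.

If $x\in u$, add a new element $x'$ just above $x$, also labelled $X$. The previous argument, applied to $u$ and $v'\cup\{x'\}$, gives $(u\cup v)\setminus\{x\}\Vdash X\to X\to B$. We conclude with \eqref{eq-mon} and (W).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-equiv}]
(1)$\Rightarrow$(2). Modus ponens and adjunction preserve truth, and (I), ($\wedge$1), ($\wedge$2) are clearly true. In (B) and (B$'$), the support satisfying $C$ has the largest maximum, so the two implications can be applied to it in turn. For (W), if $u\models A\to A\to B$ and $v\models A$ with $\max u\le\max v$, then $u\cup v$ satisfies $A\to B$ and has the same maximum as $v$, so it satisfies $B$.

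In a mingle model, \eqref{eq-mingle} extends to all formulas by induction. Indeed, suppose that $B$ satisfies \eqref{eq-mingle} and that $u,u'\models A\to B$. If $v\models A$ and $\max(u\cup u')\le\max v$, then $u\cup v$ and $u'\cup v$ satisfy $B$ and have equal maxima, so their union satisfies $B$. Hence $u\cup u'\models A\to B$. As we assumed nothing about $\max u$ and $\max u'$, this also shows that (M) is true.

(2)$\Rightarrow$(3). Let $u\models p$ iff $u\vdash p$. In the case of $\Tm$, this is a mingle model by (mgl). We claim that $u\models C$ iff $u\vdash C$ for all $C\in S$, and argue by induction on $C$. Conjunctions are handled by $({\wedge}\mathrm I)$ and $({\wedge}\mathrm E)$. If $u\vdash A\to B$, then $u\models A\to B$ by $({\to}\mathrm E)$. Conversely, if $u\models A\to B$, pick $y>\max u$ with $\tau(y)=A$. Then $\{y\}\models A$, so $u\cup\{y\}\vdash B$, and $({\to}\mathrm I)$ applies.

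(3)$\Rightarrow$(1). Every rule remains correct when $\vdash$ is replaced by $\Vdash$. Rule (var) is (I), rule $({\to}\mathrm I)$ leaves the underlying formula unchanged, $({\to}\mathrm E)$ is Lemma~\ref{lem-app}, and $({\wedge}\mathrm E)$ follows from \eqref{eq-mon}.

For the other two rules, the case of empty supports is adjunction or trivial. Otherwise let $x$ be the largest rank, let $X=\tau(x)$, and let primes denote the removal of $x$. For $({\wedge}\mathrm I)$, induction on $|u|$ gives $u'\Vdash(X\to A)\wedge(X\to B)$, and we use \eqref{eq-mon} and ($\wedge$2). For (mgl), assume $\max u'\le\max v'$. By \eqref{eq-mon} and (M), $u'\Vdash(X\to C)\to X\to C$, and Lemma~\ref{lem-app} gives $u'\cup v'\Vdash X\to C$.
\end{proof}

Proposition~\ref{prop-equiv} bounds the formulas in a derivation but not the supports. A judgement is in effect an arbitrarily long word over $S$ together with a conclusion, and the order of the letters matters.

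\section{An Unordered Calculus}\label{sec-calc}

In this section we work with $\Ti$ and get rid of the order. Consider a derivation whose support has maximum $x$, and cut off the maximal subderivations that depend only on ranks below $x$. What remains does not depend on how those lower ranks compare with one another. We therefore record only the multiset of formulas that were cut off, and supply each missing subderivation when its own rank becomes the current one. The same decomposition is known in functional programming as the extraction of maximal free expressions~\cite{Hug82}.

\subsection{Sequents}

A \emph{sequent} has the form $\Gamma;A\seq C$, where $A,C\in S$ and $\Gamma$ is a finite multiset over $S$. Informally, $A$ is the latest hypothesis, and $\Gamma$ lists the formulas whose derivations are still missing.

\begin{definition}\label{def-calc}
Let $\Theta\subseteq S$. The sequents \emph{provable over $\Theta$} are generated by the following rules, where all formulas are in $S$:
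\begin{gather*}
\frac{}{\emptyset;A\seq A}\;(\mathrm{id})
\qquad
\frac{\Gamma;A\seq B}{\Gamma,B\to C;A\seq C}\;(\mathrm{app})
\\[1ex]
\frac{\Gamma,B;A\seq C\qquad\Delta;A\seq B}{\Gamma,\Delta;A\seq C}\;(\mathrm{cut})
\qquad
\frac{\Gamma,B;C\seq D\qquad\Delta;A\seq B}{\Gamma,\Delta;A\seq C\to D}\;(\mathrm{abs})
\\[1ex]
\frac{\Gamma,B,B;A\seq C}{\Gamma,B;A\seq C}\;(\mathrm{con})
\qquad
\frac{\Gamma,B;A\seq C}{\Gamma;A\seq C}\;(\mathrm{thm})\ \text{ if }B\in\Theta
\end{gather*}
The set $\Theta$ is \emph{saturated} if it is closed under modus ponens and contains every $A\to B\in S$ such that $\emptyset;A\seq B$ is provable over $\Theta$.
\end{definition}

\begin{example}
Let $F=A\to B$ and $G=C\to A$. From (id) and two uses of (app) we get $F,G;C\seq B$. Using (abs) to remove first $G$ and then $F$, we obtain $F;G\seq C\to B$ and then $\emptyset;F\seq G\to C\to B$, which is axiom (B). Removing them in the other order gives (B$'$).
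\end{example}

\begin{theorem}[Order Elimination]\label{thm-calc}
The theorems of $\Ti$ that belong to $S$ form the least saturated subset of $S$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Soundness}

\begin{lemma}\label{lem-sound}
Let $\Theta$ consist of theorems, and let $B_1,\dots,B_k;A\seq C$ be provable over $\Theta$. Let $\tau(x)=A$, and let $u_i\vdash B_i$ with $\max u_i\le x$ for all $i$. Then $\{x\}\cup u_1\cup\dots\cup u_k\vdash C$.
\end{lemma}
\begin{proof}
By induction on the proof of the sequent, with the notation of Definition~\ref{def-calc}. Note that the resulting support always has maximum $x$.

For (id) use (var). For (app), the induction hypothesis derives $B$ from a support with maximum $x$, so $({\to}\mathrm E)$ applies. For (con), use the same support for both copies of $B$. For (thm), use the empty support for $B$, which is possible by Proposition~\ref{prop-equiv}.

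For (cut) and (abs), the induction hypothesis for the right premise gives $v\vdash B$, where $v$ is the union of $\{x\}$ and the supports given for $\Delta$. Let $u$ be the union of the supports given for $\Gamma$. For (cut), we apply the induction hypothesis to the left premise, with rank $x$ and with $v$ as the support for $B$, and obtain $u\cup v\vdash C$. For (abs), we do the same with a rank $y>x$ such that $\tau(y)=C$. This yields $\{y\}\cup u\cup v\vdash D$, hence $u\cup v\vdash C\to D$ by $({\to}\mathrm I)$.
\end{proof}

\subsection{Completeness}

The \emph{rank} of a derivation $\pi$ of $u\vdash C$ is $\max u$. For $y\in\N$, the \emph{$y$-parts} of $\pi$ are its maximal subtrees of rank less than $y$. In particular, $\pi$ is its own only $y$-part if $\max u<y$. We write $\Gamma_y(\pi)$ for the multiset of formulas derived by the $y$-parts. Observe that
\begin{equation}\label{eq-parts}
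\text{the supports of the $y$-parts of $\pi$ have union }\{x\in u\mid x<y\}\;.
\end{equation}
This is trivial if $\max u<y$. Otherwise it follows by induction on $\pi$: an instance of (var) then has no $y$-part, $({\to}\mathrm E)$ takes a union, and $({\to}\mathrm I)$ removes a rank above $\max u\ge y$.

\begin{lemma}\label{lem-complete}
If $\pi$ derives $u\vdash C$ and has rank $x\ge0$, then $\Gamma_x(\pi);\tau(x)\seq C$ is provable over any $\Theta$.
\end{lemma}
\begin{proof}
By induction on the size of $\pi$. Let $A=\tau(x)$. If $\pi$ is an instance of (var), use (id).

Suppose that $\pi$ ends with $({\to}\mathrm E)$, applied to a derivation $\pi_1$ of $B\to C$ and a derivation $\pi_2$ of $B$. By the side condition, $\pi_2$ has rank $x$. The induction hypothesis and (app) give $\Gamma_x(\pi_2),B\to C;A\seq C$. If $\pi_1$ has rank less than $x$, it is an $x$-part of $\pi$ and we are done. Otherwise the induction hypothesis gives $\Gamma_x(\pi_1);A\seq B\to C$, and we use (cut).

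Suppose that $\pi$ ends with $({\to}\mathrm I)$, applied to a derivation $\pi'$ of $u\cup\{y\}\vdash D$. Here $y>x$ and $C=\tau(y)\to D$. Let $\pi_1,\dots,\pi_k$ be the $y$-parts of $\pi'$, deriving the formulas $B_1,\dots,B_k$. The induction hypothesis for $\pi'$ gives
\[
B_1,\dots,B_k;\tau(y)\seq D\;.
\]
By \eqref{eq-parts}, the supports of the $\pi_j$ have union $u$. Hence each $\pi_j$ has rank at most $x$, and at least one has rank exactly $x$. Say that those of rank $x$ are $\pi_1,\dots,\pi_m$, with $m\ge1$. For $j\le m$, the induction hypothesis gives $\Gamma_x(\pi_j);A\seq B_j$. Using (abs) for $j=1$ and then (cut) for $j=2,\dots,m$, we obtain
\[
\Gamma_x(\pi_1),\dots,\Gamma_x(\pi_m),B_{m+1},\dots,B_k;A\seq C\;.
\]
Every subtree of $\pi$ of rank less than $x$ lies inside some $\pi_j$, so the multiset on the left is $\Gamma_x(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-calc}]
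The set of theorems in $S$ is saturated, by Lemma~\ref{lem-sound} with $k=0$, rule $({\to}\mathrm I)$ and Proposition~\ref{prop-equiv}.

Let $\Theta$ be any saturated set. We show by induction on the size of a derivation of $\emptyset\vdash C$ that $C\in\Theta$. If the last rule is $({\to}\mathrm E)$, both premises have empty support and we use modus ponens. Otherwise it is $({\to}\mathrm I)$, applied to a derivation $\pi$ of $\{y\}\vdash B$, and $C=\tau(y)\to B$. By \eqref{eq-parts}, the $y$-parts of $\pi$ have empty supports, so the formulas in $\Gamma_y(\pi)$ belong to $\Theta$ by induction. Lemma~\ref{lem-complete} and (thm) give $\emptyset;\tau(y)\seq B$, hence $C\in\Theta$.
\end{proof}

\section{Elementary Upper Bounds}\label{sec-upper}

The calculus of Section~\ref{sec-calc} is a counter system with a finite control, and we now exploit this.

\begin{theorem}[Complexity of $\Ti$]\label{thm-upper}
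Provability in $\Ti$ is decidable in time $2^{2^{O(n\log n)}}$ on formulas of size $n$.
\end{theorem}

\subsection{Branching Counter Systems}

A \emph{branching vector addition system with states} (BVASS) of dimension $d$ has a finite set of states, some of which are \emph{leaf states}. It has \emph{unary} rules $(p,\mathbf v,q)$, where $\mathbf v$ is $\mathbf 0$ or $\pm\mathbf e_i$ for a unit vector $\mathbf e_i$, and \emph{binary} rules $(p,p',q)$.

A \emph{run} is a finite tree labelled by configurations $(q,\mathbf x)$ with $\mathbf x\in\N^d$. Each leaf carries a leaf state and the vector $\mathbf 0$. A unary rule turns a child $(p,\mathbf x)$ into a parent $(q,\mathbf x+\mathbf v)$. A binary rule turns children $(p,\mathbf x)$ and $(p',\mathbf x')$ into a parent $(q,\mathbf x+\mathbf x')$. A configuration or a state is \emph{reachable} if it appears at the root of a run.

The next lemma is Rackoff's argument~\cite{Rac78}, as adapted to trees by Demri, Jurdzi\'nski, Lachish and Lazi\'c~\cite{DJLL13}. We give the proof because the dependence on the number of states matters here.

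\begin{lemma}\label{lem-rackoff}
In a BVASS with $s$ states and dimension $d\geq 1$, the reachable states can be computed in time polynomial in $(2s)^{d\,(d+1)!}$.
\end{lemma}
\begin{proof}
Let $L_0=s$ and $L_k=sL_{k-1}^k+L_{k-1}$, so that $L_d\le(2s)^{(d+1)!}$. Take a run with fewest nodes that reaches a given state. Read from the leaf upwards, each of its branches is a sequence of steps, and each step adds a vector with entries at least $-1$. (A binary step adds the vector of the other child.) Deleting the steps between two occurrences of the same state, with the subtrees attached to them, gives a smaller tree. This tree is a run if the counters remain non-negative along the branch.

We claim that a sequence of steps that keeps a set $I$ of $k$ counters non-negative, from any given starting vector, can be reduced by such deletions to one of length at most $L_k$ with the same property. For $k=0$, remove repeated states. For $k>0$, consider the first point where some counter $i\in I$ is at least $L_{k-1}$. Before that point, or throughout if there is none, remove repetitions of the state together with the values on $I$. This leaves at most $sL_{k-1}^k$ steps. After that point, the induction hypothesis for $I\setminus\{i\}$ leaves at most $L_{k-1}$ steps, during which counter $i$ cannot become negative. This proves the claim, so the run has height at most $L_d$.

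Now compute by saturation all configurations that are reachable when counters are truncated at $L_d$ after each rule. There are at most $s(L_d+1)^d$ of them. Truncation only lowers values, so every state found is reachable. Conversely, evaluate a run of height at most $L_d$ with truncation. By induction from the leaves, a counter with true value $a$ at depth $j$ gets a value of at least $\min(a,j)$. Thus no decrement is blocked, and every reachable state is found.
\end{proof}

\subsection{From Sequents to Counters}

We have to decide whether a sequent with an \emph{empty} multiset is provable. As in~\cite{Urq99,Sch16b}, contraction lets us replace this exact test by finite-state information. Each copy of a formula $B$ only needs to be followed by some removal of $B$, and all surplus copies can be contracted at the last removal.

Fix $\Theta\subseteq S$. The BVASS $\mathcal B_\Theta$ has one counter for each formula in $S$, and we identify vectors with multisets. Its states are $\langle A,C,U\rangle$ and $\langle A,C,U\rangle_B$ for $A,B,C\in S$ and $U\subseteq S$. The set $U$ holds the formulas that still await a removal, and the subscript $B$ means that a copy of $B$ has just been removed. The leaf states are the $\langle A,A,\emptyset\rangle$, and the rules are
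\begin{align*}
&\bigl(\langle A,B,U\rangle,\ +\mathbf e_{B\to C},\ \langle A,C,U\cup\{B\to C\}\rangle\bigr)&&\text{for (app),}\\
&\bigl(\langle A,C,U\rangle,\ -\mathbf e_B,\ \langle A,C,U\setminus\{B\}\rangle_B\bigr)&&\text{to remove $B$,}\\
&\bigl(\langle A,C,U\rangle_B,\ \langle A,B,U'\rangle,\ \langle A,C,U\cup U'\rangle\bigr)&&\text{for (cut),}\\
&\bigl(\langle C,D,U\rangle_B,\ \langle A,B,U'\rangle,\ \langle A,C\to D,U\cup U'\rangle\bigr)&&\text{for (abs),}\\
&\bigl(\langle A,C,U\rangle_B,\ \mathbf 0,\ \langle A,C,U\rangle\bigr)&&\text{for (thm), if $B\in\Theta$.}
\end{align*}

\begin{lemma}\label{lem-bvass}
The sequent $\emptyset;A\seq C$ is provable over $\Theta$ if, and only if, the state $\langle A,C,\emptyset\rangle$ is reachable in $\mathcal B_\Theta$.
\end{lemma}
\begin{proof}
If $\Gamma;A\seq C$ is provable, then some configuration $(\langle A,C,U\rangle,\Gamma')$ is reachable, where $\Gamma'\ge\Gamma$ and every formula of $U$ occurs in $\Gamma$. This follows by induction on the proof, ignoring (con) and imitating every other rule. For $\Gamma=\emptyset$ we get $U=\emptyset$.

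For the converse, let $\Gamma|_V$ be $\Gamma$ with all formulas outside $V$ deleted. We show by induction on runs that, for every $V\supseteq U$,
\begin{enumerate}
\item if $(\langle A,C,U\rangle,\Gamma)$ is reachable, then $\Gamma|_V;A\seq C$ is provable;
\item if $(\langle A,C,U\rangle_B,\Gamma)$ is reachable, then $\Gamma|_V,B;A\seq C$ is provable.
\end{enumerate}
Leaves are handled by (id). For every rule other than a removal, use the induction hypothesis with the same $V$ and then the matching rule of the calculus. For a removal of $B$, use the induction hypothesis with $V\cup\{B\}$, which gives $\Gamma|_{V\cup\{B\}},B;A\seq C$. If $B\in V$ this is the required sequent. Otherwise, contract all copies of $B$ into one. Taking $U=V=\emptyset$ in the first statement ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $S$ be the set of subformulas of the input $\varphi$. Starting from $\Theta=\emptyset$, repeatedly add to $\Theta$ the formulas that saturation requires. Since provability over $\Theta$ is monotone in $\Theta$, this reaches the least saturated set in at most $n$ rounds. By Theorem~\ref{thm-calc}, $\varphi$ is a theorem iff it belongs to that set. By Lemma~\ref{lem-bvass}, a round amounts to computing the reachable states of $\mathcal B_\Theta$. This system has $2^{O(n)}$ states and dimension at most $n$, so Lemma~\ref{lem-rackoff} gives the stated bound.
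\end{proof}

\section{Counter Computations by Implication}\label{sec-lower}

\begin{theorem}[$\Ti$ is Hard]\label{thm-lower}
Provability in $\Ti$ is \EE-hard, and therefore \EE-complete.
\end{theorem}

We reduce from the following problem.

\begin{fact}[\cite{DJLL13}; see also \cite{Sch16b}]\label{f-bvass}
Deciding whether a given state of a BVASS is reachable is \EE-hard.
\end{fact}

The encoding of rules by formulas is of the kind used for $\Ri$ in~\cite{Sch16b}. The additional task is to respect the side condition of $({\to}\mathrm E)$.

\subsection{Encoding Rules}

Let $\mathcal B$ be a BVASS with target state $r$. We may assume that it has a single leaf state $\ell$. We may also add the rules $(r,-\mathbf e_i,r)$, so that $r$ is reachable iff $(r,\mathbf 0)$ is.

We take as atoms the states, one atom $c_i$ for each counter, and an atom $z$. With each rule we associate one or two formulas:
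\begin{align*}
(p,\mathbf 0,q)&:\quad p\to q\;,\\
(p,+\mathbf e_i,q)&:\quad c_i\to p\to q\ \text{ and }\ p\to c_i\to q\;,\\
(p,-\mathbf e_i,q)&:\quad(c_i\to p)\to q\;,\\
(p,p',q)&:\quad p\to p'\to q\ \text{ and }\ p'\to p\to q\;.
\end{align*}
Let $H_1,\dots,H_m$ be all these formulas, and define
\[
K=H_1\to\cdots\to H_m\to r\to z\;,\qquad
\varphi=K\to H_1\to\cdots\to H_m\to\ell\to z\;.
\]

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
We show that $r$ is reachable iff $\varphi$ is a theorem.

Suppose that $r$ is reachable. Let $S$ be the set of subformulas of $\varphi$. Choose ranks $k<h_1<\dots<h_m<e$ whose hypotheses are $K,H_1,\dots,H_m,\ell$. Say that a support $t$ \emph{represents} $\mathbf x\in\N^d$ if it consists of ranks above $e$, namely $\mathbf x(i)$ ranks with hypothesis $c_i$ for each $i$. We claim that, if $(q,\mathbf x)$ is reachable and $t$ represents $\mathbf x$, then
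\[
h\cup\{e\}\cup t\vdash q\qquad\text{for some }h\subseteq\{h_1,\dots,h_m\}\;.
\]
We argue by induction on the run.
\begin{itemize}
\item For a leaf, use (var). For a rule $(p,\mathbf 0,q)$, use $({\to}\mathrm E)$, which is allowed since every $h_j$ is less than $e$.
\item For a decrement, choose $y>\max(t\cup\{e\})$ with $\tau(y)=c_i$. Apply the induction hypothesis to $t\cup\{y\}$, then $({\to}\mathrm I)$, then $({\to}\mathrm E)$.
\item For an increment or a binary rule, split $t$ in two, and derive the two antecedents by (var) or by the induction hypothesis. Both derivations have rank at least $e$. One of the two formulas of the rule lists its antecedents in non-decreasing order of rank, and two uses of $({\to}\mathrm E)$ conclude.
\end{itemize}
In particular $h\cup\{e\}\vdash r$. Moreover $\{k,h_1,\dots,h_m\}\vdash r\to z$, by $m$ uses of $({\to}\mathrm E)$. Hence $\{k,h_1,\dots,h_m,e\}\vdash z$, and $\emptyset\vdash\varphi$ by $({\to}\mathrm I)$.

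Suppose that $r$ is not reachable. Assign a counter to each rank, each counter infinitely often, and let $\#u\in\N^d$ count the ranks in $u$ assigned to each counter. Define a model in which $u\models c_i$ iff $\#u=\mathbf e_i$, in which $u\models q$ iff $(q,\mathbf x)$ is reachable for some $\mathbf x\ge\#u$, and in which $z$ holds nowhere.

The atom $\ell$ is true. The formulas for rules other than decrements are true because $\#(u\cup v)\le\#u+\#v$. For a decrement, let $u\models c_i\to p$, and pick $y>\max u$ assigned to counter $i$. Then $u\cup\{y\}\models p$, so some $(p,\mathbf x)$ with $\mathbf x\ge\#u+\mathbf e_i$ is reachable, and $u\models q$. Finally $K$ is true because $r$ holds nowhere. All the antecedents of $\varphi$ are thus true while $z$ is not, so $\varphi$ is not a theorem by Proposition~\ref{prop-equiv}.
\end{proof}

\section{Channel Computations by Conjunction}\label{sec-chan}

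The two premises of $({\wedge}\mathrm I)$ must have the same support, and the sequents of Section~\ref{sec-calc} cannot express this. We show that the obstacle is real.

\begin{theorem}\label{thm-undec}
Provability in $\Tc$ is undecidable.
\end{theorem}

A \emph{channel system} $\mathcal C$ has finitely many states, among which are $q_{\mathrm{in}}$ and $q_{\mathrm{out}}$, a finite alphabet $\Sigma$, and a finite set of rules. A configuration is a pair $(q,w)$ with $w\in\Sigma^*$. We write the newest message on the \emph{left}. Thus a writing rule $(p,!a,q)$ leads from $(p,w)$ to $(q,aw)$, and a reading rule $(p,?a,q)$ leads from $(p,wa)$ to $(q,w)$. A configuration is \emph{reachable} if it can be reached from $(q_{\mathrm{in}},\varepsilon)$, and $\mathcal C$ \emph{accepts} if $(q_{\mathrm{out}},\varepsilon)$ is reachable.

\begin{fact}[see \cite{BZ83}]\label{f-cs}
It is undecidable whether a channel system accepts.
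\end{fact}

\subsection{Encoding Rules}

We store the channel contents in the hypotheses. Rule $({\to}\mathrm I)$ removes the rightmost hypothesis, which is a read. Rule $({\to}\mathrm E)$ can add a hypothesis, but at an uncontrolled place, possibly one that is already occupied. To turn this into a write, we give messages alternating colours and use conjunction to check that the colour of the leftmost message has changed. Additive connectives are used for side checks in a similar spirit in~\cite{LMSS92,CH16}.

For each \emph{colour} $c\in\{0,1\}$, we use an atom $a^c$ for each $a\in\Sigma$, atoms $q^c$ and $\bar q^c$ for each state $q$, and an atom $f^c$. There is one further atom $z$. Let $H$ be the conjunction of the following formulas, for all colours $c,e$:
\begin{align}
&q_{\mathrm{in}}^0\;,\qquad q_{\mathrm{out}}^c\to z\;,\label{h-ends}\\
&a^c\to f^c\;,\qquad f^c\to a^e\to f^c&&\text{for all }a\in\Sigma\;,\label{h-first}\\
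&a^c\to p^{1-c}\to\bar q^c\;,\qquad p^{1-c}\to a^c\to\bar q^c&&\text{for all rules }(p,!a,q)\;,\label{h-write}\\
&\bar q^c\wedge f^c\to q^c&&\text{for all states }q\;,\label{h-check}\\
&(a^e\to p^c)\to q^c&&\text{for all rules }(p,?a,q)\;.\label{h-read}
\end{align}
We let $\varphi_{\mathcal C}=H\to z$.

\subsection{Correctness}

Theorem~\ref{thm-undec} follows from Fact~\ref{f-cs}, Proposition~\ref{prop-equiv} and the next two lemmata.

\begin{lemma}\label{lem-run}
If $\mathcal C$ accepts, then $\varphi_{\mathcal C}$ is a theorem of $\Tc$.
\end{lemma}
\begin{proof}
Let $S$ be the set of subformulas of $\varphi_{\mathcal C}$. If $\tau(h)=H$, then every conjunct of $H$ is derivable with support $\{h\}$. We show that, for every reachable $(q,w)$, there are a colour $c$ and a colouring $\hat w$ of $w$ such that
\[
u\vdash q^c\qquad\text{whenever }\word(u)=H\,\hat w\;.
\]
For the initial configuration this holds by \eqref{h-ends}.

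Consider a read from $(p,wa)$, for which the claim holds with $\hat w\,a^e$ and $p^c$. Let $\word(u)=H\,\hat w$, and pick $y>\max u$ with $\tau(y)=a^e$. Then $u\cup\{y\}\vdash p^c$, so $u\vdash a^e\to p^c$, and $u\vdash q^c$ by \eqref{h-read}.

Consider a write of $a$ from $(p,w)$, for which the claim holds with $\hat w$ and $p^{1-c}$. Let $\word(u)=H\,a^c\,\hat w$, and let $h<y$ be the two least ranks in $u$. We have $\{y\}\vdash a^c$ and $u\setminus\{y\}\vdash p^{1-c}$. Hence $u\vdash\bar q^c$, by the first formula of \eqref{h-write} if $w\ne\varepsilon$ and by the second one otherwise. The first formula of \eqref{h-first} gives $\{h,y\}\vdash f^c$. The second one lets us add the other ranks of $u$ in increasing order, so $u\vdash f^c$. Now $({\wedge}\mathrm I)$ and \eqref{h-check} give $u\vdash q^c$.

If $\mathcal C$ accepts, we obtain $\{h\}\vdash q_{\mathrm{out}}^c$, then $\{h\}\vdash z$, and finally $\emptyset\vdash\varphi_{\mathcal C}$.
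\end{proof}

For the converse we build a model $\mathcal M_{\mathcal C}$. Assign a coloured letter $a^c$ to each rank, each coloured letter infinitely often. For a support $u$, let $w(u)\in\Sigma^*$ list the letters of its ranks in increasing order, without their colours. Say that $u$ \emph{begins with} $c$ if it is non-empty and $\min u$ has colour $c$. We define
\begin{align*}
u\models a^c&\iff u\text{ consists of one rank, to which $a^c$ is assigned},\\
u\models f^c&\iff u\text{ begins with }c,\\
u\models q^c&\iff(q,w(u))\text{ is reachable and $u$ does not begin with }1-c,\\
u\models\bar q^c&\iff(q,w(u))\text{ is reachable or $u$ does not begin with }c,\\
u\models z&\iff(q_{\mathrm{out}},w(u))\text{ is reachable}.
\end{align*}

\begin{lemma}\label{lem-model}
If $\varphi_{\mathcal C}$ is true in $\mathcal M_{\mathcal C}$, then $\mathcal C$ accepts.
\end{lemma}
\begin{proof}
It suffices to show that $H$ is true, since then $\emptyset\models z$. The formulas \eqref{h-ends} and \eqref{h-check} are true by definition. So are the formulas \eqref{h-first}, because adding a rank $y\ge\max u$ to a non-empty $u$ leaves $\min u$ unchanged.

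For \eqref{h-write}, let $\{y\}\models a^c$ and $v\models p^{1-c}$, and suppose that $u=\{y\}\cup v$ begins with $c$. Since $v$ does not begin with $c$, we have $\min u\notin v$. Thus $y$ is less than every rank of $v$, and $w(u)=a\,w(v)$. As $(p,w(v))$ is reachable, so is $(q,w(u))$.

For \eqref{h-read}, let $u\models a^e\to p^c$, and pick $y>\max u$ with $\{y\}\models a^e$. Then $u\cup\{y\}\models p^c$. Hence $u$ does not begin with $1-c$, and $(p,w(u)\,a)$ is reachable. So $(q,w(u))$ is reachable and $u\models q^c$.
\end{proof}

\begin{remark}
The two lemmata show more than Theorem~\ref{thm-undec}. Any set of formulas, possibly with further connectives, is undecidable if it contains $\Tc$ and its members built from $\to$ and $\wedge$ are true in all models. When disjunction is read pointwise, all theorems of the positive fragment of $\mathbf T$ are true in all models. We thus recover Urquhart's undecidability theorem for that fragment~\cite{Urq84}, without using disjunction.
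\end{remark}

\section{Mingle and Lossy Channel Systems}\label{sec-mingle}

Rule (mgl) superposes two channel contents. It therefore introduces insertion errors, and these restore decidability. We refer to~\cite{Sch16a} for the hyper-Ackermannian function $F_{\omega^\omega}$ and the complexity class $\HA$.

\begin{theorem}\label{thm-mingle}
Provability in $\Tm$ is $\HA$-complete.
\end{theorem}

The closest earlier result that we know of is due to Greati and Ramanayake~\cite{GR24}. They use lossy channels to obtain the same complexity for deducibility from extra axioms in the full Lambek calculus with weakening.

\subsection{Lower Bound}

A channel system is \emph{lossy} if it has the rule $(q,?a,q)$ for all $q$ and $a$. For acceptance, this is the same as allowing losses anywhere in the channel, since each loss can be postponed until the message reaches the reading end.

\begin{fact}[\cite{CS08}; see also \cite{Sch16a}]\label{f-lcs}
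Deciding whether a lossy channel system accepts is $\HA$-hard.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm-mingle}, lower bound]
Given a lossy system, reverse its rules, exchange reads with writes, and exchange $q_{\mathrm{in}}$ with $q_{\mathrm{out}}$. This preserves acceptance: read a run backwards and mirror the channel contents. The resulting system $\mathcal C$ has the rule $(q,!a,q)$ for all $q$ and $a$.

If $(q,w)$ is reachable in $\mathcal C$ and $w$ is a scattered subword of $w'$, then $(q,w')$ is reachable. Indeed, each extra letter can be written at the appropriate moment of the run. It is newer than all the letters that get read, so it does not disturb the reads.

It follows that $\mathcal M_{\mathcal C}$ is a mingle model. For $a^c$, two singletons with the same maximum are equal. The other atoms are closed under all binary unions, for two reasons. First, $w(u)$ and $w(v)$ are subwords of $w(u\cup v)$. Second, if $u\cup v$ begins with some colour, then so does $u$ or $v$.

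By Lemmata~\ref{lem-run} and~\ref{lem-model} and Proposition~\ref{prop-equiv}, $\mathcal C$ accepts iff $\varphi_{\mathcal C}$ is a theorem of $\Tm$.
\end{proof}

\subsection{Upper Bound}

A sequence of words is \emph{bad} if no term is a subword of a later term. We use the following consequence of the Length Function Theorem for Higman's Lemma.

\begin{fact}[\cite{SS11,Sch16a}]\label{f-lft}
For every increasing elementary function $g$ there is a primitive-recursive function $p$ with the following property. Every bad sequence $w_0,w_1,\dots$ over $k$ letters with $|w_i|\le g^{i+1}(n)$ for all $i$ has at most $F_{\omega^\omega}(p(n+k))$ terms. Moreover, a problem belongs to $\HA$ if it is decidable in time primitive-recursive in this bound, with $n$ and $k$ polynomial in the input size.
\end{fact}

Let $S$ be the set of subformulas of the input $\varphi$, which has size $n$. A word $w$ is a \emph{merge} of $s$ with $t$ if its positions are covered by an occurrence of $s$ and an occurrence of $t$ as subwords, where the occurrence of $t$ contains the last position of $w$ if there is one. The two occurrences may overlap.

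For $L\subseteq S^*$, say that a position of $w$ is \emph{$L$-covered} if some occurrence in $w$ of a word of $L$ contains both this position and the last one. Let $\mathrm{cl}(L)$ consist of $L$ and of the non-empty words all of whose positions are $L$-covered. Then $\mathrm{cl}(\mathrm{cl}(L))=\mathrm{cl}(L)$.

Let $(L_C)_{C\in S}$ be the least family of languages such that, for all formulas in $S$,
\begin{enumerate}
\item the one-letter word $C$ is in $L_C$;
\item if $wA\in L_B$, then $w\in L_{A\to B}$;
\item every merge of a word of $L_{A\to B}$ with a word of $L_A$ is in $L_B$;
\item $L_{A\wedge B}=L_A\cap L_B$;
\item $\mathrm{cl}(L_C)\subseteq L_C$.
\end{enumerate}
These conditions restate the derivation rules, the last one corresponding to repeated use of (mgl). By induction on derivations, $u\vdash C$ implies $\word(u)\in L_C$. By induction on the definition of the family, $w\in L_C$ implies $u\vdash C$ for every $u$ with $\word(u)=w$. Hence $\varphi$ is a theorem iff $\varepsilon\in L_\varphi$.

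\begin{proof}[Proof of Theorem~\ref{thm-mingle}, upper bound]
Let $L^0_C=\emptyset$. To obtain $L^{i+1}_C$, add to $L^i_C$ all the words that conditions 1--4 require in one step, and then apply $\mathrm{cl}$. We stop when a round changes nothing, at which point we have computed $(L_C)_{C\in S}$.

All these languages are regular. Conditions 1--4 are implemented by quotients, products and unions of automata. For $\mathrm{cl}(L)$, an automaton can guess an occurrence of a word of $L$ through a marked position and the last position. Two complementations and a projection then express that all positions are covered. So there is a fixed elementary function $g$ such that $g^{i+1}(n)$ bounds the time spent in round $i$ and the size of the automata it builds. We may also assume that it exceeds the length of a shortest word in any non-empty $L^{i+1}_C\setminus L^i_C$.

For each round $i$ that changes something, pick such a formula $C$ and such a shortest word $v$. We define a word $w_i$ over an alphabet with $6|S|$ letters.
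\begin{itemize}
\item If $v=\varepsilon$, then $w_i$ is a single letter that is reserved for this case and this $C$.
\item Otherwise, since $v\notin L^i_C=\mathrm{cl}(L^i_C)$, some position of $v$ is not $L^i_C$-covered. Add two bits to each letter of $v$, one marking this position and one marking the last position. Then $w_i$ is the resulting word, preceded by a special letter that names $C$.
\end{itemize}

Suppose that $w_j$ is a subword of $w_i$ for some $j<i$. Then both come from the same case and the same $C$. The first case occurs only once for each $C$. In the second case, the embedding preserves both marks. The word chosen in round $j$ lies in $L^{j+1}_C\subseteq L^i_C$, so the position marked in round $i$ is $L^i_C$-covered, a contradiction.

Thus $w_0,w_1,\dots$ is a bad sequence with $|w_i|\le g^{i+1}(n)$, and Fact~\ref{f-lft} bounds the number of rounds. The running time is primitive-recursive in $n$ and this number, so the problem is in $\HA$.
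\end{proof}

\section{Concluding Remarks}

We have classified three logics of ticket entailment by the kind of buffer that their hypotheses form. The buffer is unordered for $\Ti$, which is \EE-complete. It is a reliable channel for $\Tc$, which is undecidable, and an unreliable one for $\Tm$, which is $\HA$-complete.

Although $\Ti$ was decided with a form of Kruskal's Tree Theorem, it is thus no harder than $\Ri$, and far easier than the priority channel systems of~\cite{HSS14}. The ordering on trees became unnecessary once each subderivation was postponed to its own rank. It would be interesting to try the same change of representation on other problems that are currently decided by tree embeddings.

Our methods leave open the implication--negation fragment of $\mathbf T$. Contraposition exchanges the latest hypothesis with the conclusion, and we do not know an analogue of Theorem~\ref{thm-calc} in that setting.

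\end{document}
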